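\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\wo}{w_\circ}
\begin{document}

\title{On the $H$-triangle of parabolic nonnesting partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a parabolic quotient of a finite Coxeter group and a Coxeter element, M\"uhle and Williams attached four parabolic Catalan objects: aligned elements, noncrossing partitions, nonnesting partitions and the facets of a subword complex. They conjectured that these are equinumerous in types $A$, $B$, $H_3$ and $I_2(m)$. We prove this conjecture. In types $A$ and $B$ we also refine it by Narayana numbers and extend Chapoton's $H=F$ identity to every parabolic quotient. The same method proves a conjecture of Krattenthaler and M\"uhle on a Fu{\ss}-Catalan version of the parabolic $H$-triangle.
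\end{abstract}

\maketitle

\section{Introduction}
Fix a finite Coxeter group $W$ and a Coxeter element $c$. The Coxeter-Catalan number of $W$ counts the $c$-aligned elements, the noncrossing partitions and the clusters \cite{Rea07}, as well as the nonnesting partitions when these are defined \cite{Arm09}. Williams \cite{Wil13} and M\"uhle and Williams \cite{MW19} extended these objects from $W$ to its parabolic quotients. Their tables for $D_4$ and $F_4$ show that the four extensions need not have the same size. For the \textit{coincidental types} $A_n$, $B_n$, $H_3$ and $I_2(m)$, however, they conjectured that the sizes agree for every quotient and every $c$ \cite[Conjecture 41]{MW19}.

They checked $H_3$ and the dihedral groups, and settled type $A$ for the linear Coxeter element $s_1s_2\cdots s_n$. That case was later tied to the $\nu$-Tamari lattices \cite{CFM20}. In type $B$, Fang, M\"uhle and Novelli \cite{FMN} described the aligned elements for the linear Coxeter element and showed that they form a lattice. To our knowledge, the conjecture has remained open for general $c$ in type $A$, and even for the linear $c$ in type $B$.

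For the full group there are finer identities. Chapoton's $H=F$ conjecture \cite{Cha06} relates two-variable enumerators of nonnesting partitions and of faces of the cluster complex. Thiel \cite{Thi14} proved it, together with Armstrong's Fu{\ss}-Catalan generalisation. He compared the two sides at $y=1$ by counting lattice points, and showed that on both sides $\partial/\partial y$ produces a sum over maximal parabolic subgroups. Ceballos and M\"uhle \cite{CM22} found an identity of the same shape for $\nu$-associahedra. Krattenthaler and M\"uhle \cite{KM22} conjectured a Fu{\ss}-Catalan identity between an $H$-triangle and an $M$-triangle for certain quotients of the symmetric group, and proved it for Fu{\ss} parameter $1$.

We prove the conjecture of M\"uhle and Williams, and then carry Thiel's method over to parabolic quotients. This gives a parabolic $H=F$ identity that strengthens their conjecture in types $A$ and $B$, and the conjecture of Krattenthaler and M\"uhle.

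\section{Definitions and the Main Results}
Let $W$ be a finite Coxeter group of rank $n$, with simple reflections $S$, positive roots $\Phi^+$ and longest element $\wo$. We identify reflections with positive roots. The \textit{inversion set} of $u\in W$ is $\Inv(u)=\{\beta\in\Phi^+\mid u^{-1}\beta\notin\Phi^+\}$. A reduced word $a_1a_2\cdots a_l$ for $u$ lists $\Inv(u)$ in the order $a_1,\ a_1a_2a_1,\ \ldots$. A root $\gamma\in\Inv(u)$ is a \textit{cover root} of $u$ if $\Inv(u)\setminus\{\gamma\}$ is again an inversion set.

For $J\subseteq S$, let $w_J$ be the longest element of the parabolic subgroup $W_J$, and put $w^J=w_J\wo$. Then $\Inv(w^J)=\Phi^+\setminus\Phi_J^+$. Fix a Coxeter element $c$ and a reduced word for it. The \textit{$c$-sorting word} of $u$ is the lexicographically first subword of $ccc\cdots$ that is a reduced word for $u$. We order $\Phi^+\setminus\Phi_J^+$ by the $c$-sorting word of $w^J$. The four objects of \cite{MW19} are as follows.
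\begin{itemize}
\item An element $u$ with $\Inv(u)\subseteq\Inv(w^J)$ is \textit{aligned} if it has no \textit{violation}. A violation is a triple $\alpha,\gamma,\beta$ occurring in this order in $\Inv(w^J)$, such that $\gamma$ is a cover root of $u$, $\gamma$ is a positive linear combination of $\alpha$ and $\beta$, and $\alpha\notin\Inv(u)$.
\item A \textit{parabolic noncrossing partition} is the product, in the above order, of the cover reflections of an aligned element.
\item A \textit{parabolic nonnesting partition} is an antichain in the subposet $\Phi^+\setminus\Phi_J^+$ of the root poset. For $H_3$ and $I_2(m)$ one uses the root posets of \cite{Arm09}.
\item Let $Q$ be the word $c$ followed by the $c$-sorting word of $\wo$. The \textit{subword complex} $\Delta(W,J,c)$ consists of the sets of positions in $Q$ whose complement contains a reduced word for $w^J$. Its facets have $d=n+|\Phi_J^+|$ elements.
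\end{itemize}
The conventions of \cite{MW19} are the mirror images of ours. The translation only changes $c$ and applies a diagram automorphism to $J$, so it does not affect our statements. In types $A$ and $B$ it is also immaterial whether the coefficients in a violation are required to be integers, as the proof of \textbf{Lemma \ref{fold}} shows.

Call a position of $Q$ \textit{negative} if it lies in the initial copy of $c$ and its letter is not in $J$. For a face $E$, write $E^-$ for its set of negative positions and $E^+=E\setminus E^-$. Define the \textit{$F$-triangle} and the \textit{$H$-triangle} by
$$F_{W,J,c}(x,y)=\sum_{E\in\Delta(W,J,c)}x^{|E^+|}y^{|E^-|}\text{,}\qquad H_{W,J}(x,y)=\sum_Ax^{|A|}y^{|A\cap S|}\text{,}$$
where $A$ runs over the parabolic nonnesting partitions. The \textit{$h$-vector} of $\Delta(W,J,c)$ is given by $\sum_ih_ix^i=\sum_Ex^{|E|}(1-x)^{d-|E|}$.

\begin{theorem}\label{Nar}
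Let $W$ be of type $A$ or $B$. For all $J$, $c$ and $i$, the following are equal:
\begin{enumerate}
\item the number of parabolic nonnesting partitions with $i$ elements;
\item the entry $h_i$ of the $h$-vector of $\Delta(W,J,c)$;
\item the number of aligned elements with $i$ cover roots;
\item the number of parabolic noncrossing partitions of reflection length $i$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{HF}
Let every irreducible component of $W$ be of type $A$ or $B$. For all $J$ and $c$,
$$H_{W,J}(x,y)=(1-x)^d\,F_{W,J,c}\left(\frac{x}{1-x},\frac{xy}{1-x}\right)\text{.}$$
\end{theorem}

Now let $W$ be crystallographic and let $m$ be a positive integer. Consider a chain $I$ of order filters $\Phi^+=I_0\supseteq I_1\supseteq\ldots\supseteq I_m$, with complements $\bar I_a=\Phi^+\setminus I_a$. It is \textit{geometric} if $(I_a+I_b)\cap\Phi^+\subseteq I_{\min(a+b,m)}$ for all $a,b$, and $(\bar I_a+\bar I_b)\cap\Phi^+\subseteq\bar I_{a+b}$ whenever $a+b\leq m$. Let $fl(I)$ be the set of elements of $I_m$ that lie in no $I_a+I_b$ with $a+b=m$. Geometric chains correspond to the dominant regions of the $m$-Catalan arrangement, and $fl(I)$ records the floors of colour $m$ \cite[Section 3]{Ath05}. These are the floors used in \cite{KM22}. Put
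$$H^{(m)}_{W,J}(x,y)=\sum_Ix^{|fl(I)|}y^{|fl(I)\cap S|}\text{,}$$
summing over the geometric chains with $I_1\cap\Phi_J^+=\emptyset$. Then $H^{(1)}_{W,J}=H_{W,J}$. For the symmetric group $\mathfrak S_N$ and $J=\{s_1,\ldots,s_{t-1}\}$ we write $H^{(m)}_{N,t}$.

Let $NC^{(m)}_{N,t}$ be the poset, under refinement, of those noncrossing partitions of $\{1,\ldots,mN\}$ whose block sizes are multiples of $m$ and in which $1,\ldots,t$ lie in different blocks. The rank of a partition is $N$ minus its number of blocks. With $\mu$ the M\"obius function, the \textit{$M$-triangle} of this poset is
$$M^{(m)}_{N,t}(x,y)=\sum_{\pi\leq\sigma}\mu(\pi,\sigma)x^{\rk\pi}y^{\rk\sigma}\text{.}$$

\begin{theorem}[conjectured in {\cite[Section 5]{KM22}}]\label{HM}
For all $m\geq1$ and $1\leq t\leq N$,
$$H^{(m)}_{N,t}(x,y)=(1+(y-1)x)^{N-t}\,M^{(m)}_{N,t}\left(\frac{y}{y-1},\frac{(y-1)x}{1+(y-1)x}\right)\text{.}$$
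\end{theorem}

We begin with \textbf{Theorem \ref{Nar}}, which we prove by encoding antichains, faces and aligned elements by lattice points that do not depend on $c$. Next come two bijections, which give differential equations for the $H$- and $F$-triangles. As in \cite{Thi14}, these equations and the values at $y=1$ then yield \textbf{Theorems \ref{HF}} and \textbf{\ref{HM}}. The conjecture of M\"uhle and Williams is \textbf{Corollary \ref{MW}}.

\section{Proof of Theorem \ref{Nar}}
In type $A$, let $W=\mathfrak S_N$ and $s_k=(k\ k+1)$. Call $k$ a \textit{cut} if $s_k\notin J$. If there is no cut, all four objects are trivial, so let the cuts be $k_1<\ldots<k_r$ with $r\geq1$. They divide $\{0,1,\ldots,N+1\}$ into $r+1$ intervals, the \textit{blocks}. A pair $(a,b)$ \textit{spans} $k$ if $a\leq k<b$. Put
$$L=\{(a,b)\mid0\leq a<b\leq N+1\text{ and }(a,b)\text{ spans a cut}\}\text{,}$$
and let $P$ be the set of $(a,b)\in L$ with $a\geq1$ and $b\leq N$. Identifying $(a,b)$ with $e_b-e_a$, we have $P=\Phi^+\setminus\Phi_J^+$. Its antichains are the subsets that can be listed with both coordinates strictly increasing.

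In type $B_n$, put $N=2n$ and $a^*=N+1-a$, and regard $W$ as the group of permutations in $\mathfrak S_N$ that commute with $*$. Its simple reflections are $s_n$ and $s_ks_{N-k}$ for $k<n$. Substituting these expressions \textit{unfolds} $J$, $c$ and all words to $\mathfrak S_N$, and the notation above refers to the unfolded data. We use the root system $C_n$, whose root poset is isomorphic to that of $B_n$. Setting $e_{a^*}=-e_a$ identifies its positive roots with the orbits of the involution $(a,b)^*=(b^*,a^*)$. The parabolic nonnesting partitions correspond to the $*$-invariant antichains of $P$, or equivalently to the antichains of $\{(a,b)\in P\mid a+b\leq N+1\}$.

A \textit{frame} is a pair of linear orders $<_1$, $<_2$ on $\{0,\ldots,N+1\}$ such that, for every cut $k$, the set $\{a\mid a\leq k\}$ is an interval of $<_1$ and the set $\{b\mid b>k\}$ is an interval of $<_2$. Two elements of $L$ \textit{clash} if they span a common cut and can be written as $(a,b)$, $(a',b')$ with $a<_1a'$ and $b'<_2b$. The \textit{weight} of a multiset $X$ on $L$ is the lattice point
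$$\sum_{(a,b)\in X}(e_a,e_b)\in\mathbb Z^{N+2}\times\mathbb Z^{N+2}\text{.}$$
It records the multiset of left endpoints and the multiset of right endpoints of $X$.

The next lemma is a variant of known results on triangulations of subpolytopes of products of simplices \cite{CPS19,Pil20} and on fillings of moon polyominoes \cite{Rub11}.

\begin{lemma}\label{sweep}
Fix a frame. For every multiset on $L$ there is exactly one clash-free multiset of the same weight.
\end{lemma}
\begin{proof}
Let $\rho_1$, $\rho_2$ be the rank functions of the two orders. If $(a,b)$ and $(a',b')$ clash, replace them by $(a,b')$ and $(a',b)$, which still span the common cut. This preserves the weight and strictly increases $\sum\rho_1(a)\rho_2(b)$. So repeating it produces a clash-free multiset.

For uniqueness, let $X$ be clash-free and let $X_j$ consist of the members that span $k_j$. We recover $X$ from its weight one block at a time. The left endpoints of $X_1$ are all the left endpoints $\leq k_1$. Suppose the left endpoints of $X_j$ are known, and let $B$ be the block following $k_j$. Every member of $X$ that ends in $B$ belongs to $X_j$. Since $X_j$ is clash-free, it can be listed so that its left endpoints weakly increase in $<_1$ and its right endpoints weakly increase in $<_2$. By the definition of a frame, $B$ is the union of an initial and a final segment of $(\{b\mid b>k_j\},<_2)$. Hence the right endpoints in $B$, which the weight gives us, belong in order to the first few and the last few members of the list. This determines all members that end in $B$. If $j<r$, the left endpoints of $X_{j+1}$ are the unused ones of $X_j$ together with all left endpoints in $B$, and we continue.
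\end{proof}

In the \textit{standard frame} both orders are the usual one. Two pairs that span no common cut are always comparable componentwise. So the clash-free multisets of the standard frame are the multichains of $L$ in the componentwise order. We count them by the usual decomposition of lattice paths according to their corners, as in \cite{HT92}.

\begin{lemma}\label{paths}
In type $A$, let $Z(l)$ be the number of multichains of size $l$ in $L$. In type $B$, let $Z(l)$ be the number of $*$-invariant multichains of size $2l$. Then $\sum_lZ(l)x^l=H_{W,J}(x,1)/(1-x)^e$ for some integer $e$.
\end{lemma}
\begin{proof}
In type $A$ put $L'=L$. In type $B$ put $L'=\{(a,b)\in L\mid a+b\leq N+1\}$. As $*$ reverses the componentwise order, an invariant multichain of size $2l$ is determined by its lower half, which is an arbitrary multichain of size $l$ in $L'$. So in both types we must count multichains in $L'$.

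The maximal chains of $L'$ are lattice paths starting at $(0,k_1+1)$. They end at $(k_r,N+1)$ in type $A$ and on the line $a+b=N+1$ in type $B$, so all have the same number $e$ of points. A \textit{corner} of such a path is a point of $P$ that is entered by a step in $a$ and is not left by a step in $a$. The corners of a path form an antichain of $P\cap L'$.

Every chain $E\subseteq L'$ lies on exactly one path $C(E)$ all of whose corners are in $E$: on each stretch before, between or after the points of $E$, the path must raise $b$ before it raises $a$. This path stays in $L'$, because raising $b$ or lowering $a$ preserves the property of spanning a cut. If $A$ is an antichain of $P\cap L'$, the corners of $C(A)$ are exactly the points of $A$. It follows that $C(E)$ has corner set $A$ if and only if $A\subseteq E\subseteq C(A)$. Therefore
$$\sum_lZ(l)x^l=\sum_E\left(\frac{x}{1-x}\right)^{|E|}=\sum_A\frac{x^{|A|}}{(1-x)^e}\text{.}\qedhere$$
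\end{proof}

We turn to the subword complex. Take an oriented convex $(N+2)$-gon. Label its vertices by $0,\ldots,N+1$ so that each set $V_k=\{0,\ldots,k\}$ is an arc of the boundary. For $1\leq k\leq N-2$, place $k+1$ just after $V_k$ if $s_k$ precedes $s_{k+1}$ in $c$, and just before $V_k$ otherwise. This is the \textit{polygon of $c$}, as in \cite{HL07}. For $1\leq k\leq N-1$, let $\delta_k$ be the diagonal from the first vertex of $V_k$ to the first vertex of the complementary arc. For $J=\emptyset$ the next lemma is well known; see \cite{CLS14} and the references there.

\begin{lemma}\label{polygon}
In type $A$, the positions of $Q$ can be identified with the diagonals of the polygon of $c$, with the first $s_k$ corresponding to $\delta_k$. A set of diagonals is a face of $\Delta(W,J,c)$ if and only if it contains no two crossing diagonals that span a common cut.

In type $B$, the labels can be chosen so that $*$ is the half-turn of the polygon. The positions of $Q$ are then the $*$-orbits of diagonals, and the faces are the $*$-invariant faces of the unfolded complex.
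\end{lemma}
\begin{proof}
Identify the vertices, in cyclic order, with $\mathbb Z/(N+2)$, and lift $V_1,\ldots,V_{N-1}$ to nested integer intervals $[p_k,q_k-1]$. Give a point $(p,q)\in\mathbb Z^2$ with $2\leq q-p\leq N$ the letter $s_{q-p-1}$. We use the standard description of the sorting word of $\wo$ by the Auslander-Reiten quiver \cite{Bed99,CLS14}. Up to commutations, $Q$ is obtained by reading a set of such points in increasing order of $p+q$. The first $s_k$ is at $(p_k,q_k)$, the last $s_{N-k}$ is at $(q_k-1,p_k+N+1)$, and every point between the first and the last occurrence of its letter is read. This set is a fundamental domain for $(p,q)\mapsto(q,p+N+2)$. So reduction modulo $N+2$ identifies it with the set of diagonals, and sends $(p_k,q_k)$ to $\delta_k$.

A word contains a reduced word for $w$ if and only if its Demazure product $v$ satisfies $v\geq w$ in Bruhat order \cite[Lemma 3.4]{KnM04}. Now $v\geq w_J\wo$ is equivalent to $v\wo\leq w_J$, that is, to $v\wo\in W_J$. Since $W_J$ is the intersection of the groups $W_{S\setminus\{s_k\}}$ over all cuts $k$,
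$$\Delta(W,J,c)=\bigcap_{k\text{ a cut}}\Delta(W,S\setminus\{s_k\},c)\text{.}$$
We may therefore assume that $k$ is the only cut.

The chords that span $k$ are the points of $R=[p_k,q_k-1]\times[q_k,p_k+N+1]$. Two of these are sides of the polygon, and the others are positions of $Q$. Two points of $R$ give crossing chords exactly when one is strictly smaller than the other in both coordinates.

The permutation $w^J$ has one-line notation $k+1,\ldots,N,1,\ldots,k$. Its reduced words are the linear extensions of the grid $[0,k-1]\times[0,N-k-1]$ in which $(a,b)$ carries the letter $s_{k-a+b}$. An occurrence of such a word in $Q$ puts $(a,b)$ at
$$(p_k+a+\varepsilon(a,b),\ q_k+b+\varepsilon(a,b))$$
for a weakly increasing integer function $\varepsilon$ on the grid. The locations of the first $s_k$ and the last $s_{N-k}$ force $0\leq\varepsilon\leq1$, and every such $\varepsilon$ gives an occurrence.

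Let $E$ be a set of diagonals. Suppose that $E$ contains crossing points $(p_k+a,q_k+b)$ and $(p_k+a'+1,q_k+b'+1)$ of $R$, where $a\leq a'$ and $b\leq b'$. An occurrence avoiding $E$ would need $\varepsilon(a,b)=1$ and $\varepsilon(a',b')=0$, which is impossible. Suppose instead that $E\cap R$ has no crossing. Put $\varepsilon(a,b)=1$ exactly when some point of $E\cap R$ is componentwise at most $(p_k+a,q_k+b)$. The resulting occurrence avoids $E$. This proves the statement in type $A$.

In type $B$, the word $Q$ is $c^{n+1}$ up to commutations, and it unfolds to the word just described. The two positions obtained from one letter $s_ks_{N-k}$ are exchanged by $(p,q)\mapsto(q-n-1,p+n+1)$, which is the half-turn. The half-turn sends $V_k$ to the complement of $V_{N-k}$, so it acts as $*$ once the labels $0,1,N,N+1$ are placed symmetrically. Unfolding commutes with the Demazure product, so the criterion $v\wo\in W_J$ gives the last claim.
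\end{proof}

For the aligned elements we use Reading's arcs \cite{Rea15}. An \textit{arc} is a pair $i<j$ together with a choice of side, left or right, for each $k$ with $i<k<j$. The cover roots of $u\in\mathfrak S_N$ are the pairs $(i,j)$ such that $j$ immediately precedes $i$ in one-line notation. Each defines an arc, by recording on which side of these two entries each $k$ stands.

An arc $\theta$ \textit{passes left of} an arc $\theta'$ at $k$ if $k$ is an endpoint or a right point of $\theta$, is an endpoint or a left point of $\theta'$, and is not an endpoint of both. Two arcs are \textit{compatible} if their lower endpoints differ, their upper endpoints differ, and it is not the case that each passes left of the other somewhere. Reading proved that taking arcs is a bijection from $\mathfrak S_N$ to the sets of pairwise compatible arcs \cite[Section 3]{Rea15}.

Let $U$ be the set of those $k$ for which $s_{k-1}$ precedes $s_k$ in $c$. For $i<k<j$, the root $(i,k)$ precedes $(k,j)$ in the $c$-sorting word of $\wo$ if and only if $k\in U$ \cite[Section 4]{Rea07}. Define $U'$ by taking from each block $B$ the $|U\cap B|$ smallest elements of $B\cap\{1,\ldots,N\}$.

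\begin{lemma}\label{order}
In type $A$, let $i<k<j$ lie in three different blocks. Then $(i,k)$ precedes $(k,j)$ in the $c$-sorting word of $w^J$ if and only if $k\in U'$.
\end{lemma}
\begin{proof}
Up to commutations, the sorting word of $\wo$ is a prefix of $ccc\cdots$. Let $u_0,u_1,\ldots$ be the products of its prefixes. Let $\bar u_l$ be obtained from $u_l$ by sorting the values of each block increasingly within the positions they occupy. The sorting word of $w^J$ is found greedily, by taking a letter whenever it creates a new inversion that belongs to $P$. If the next letter $s$ exchanges two values of $u_l$ from the same block, then $\bar u_{l+1}=\bar u_l$ and the greedy procedure skips $s$. Otherwise $\bar u_{l+1}=\bar u_ls$ and it takes $s$. So the $\bar u_l$ are the products of the prefixes of the sorting word of $w^J$.

Consider the step at which $i$ and $j$ are exchanged in $\bar u_l$. In $u_l$, this step exchanges values $i'$ and $j'$ from the same two blocks. A value $k'$ in the block $B$ of $k$ stands to their left exactly when $(i',k')$ precedes $(i',j')$, that is, when $k'\in U$. Hence $|U\cap B|$ elements of $B$ stand to the left of $i$ and $j$ in $\bar u_l$, and these are the smallest ones. So $(i,k)$ precedes $(i,j)$ if and only if $k\in U'$. Finally, $(i,j)$ always lies between $(i,k)$ and $(k,j)$.
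\end{proof}

\begin{lemma}\label{aligned}
In type $A$ there is a bijection from the aligned elements to the antichains of $P$, under which the set of cover roots and the antichain have the same weight.
\end{lemma}
\begin{proof}
For $(i,j)\in P$, define the \textit{admissible} arc from $i$ to $j$ as follows. Points in the block of $i$ are on the right, and points in the block of $j$ are on the left. A point in any other block is on the left exactly when it lies in $U'$.

We claim that $u$ is aligned if and only if all its arcs are admissible. The condition $\Inv(u)\subseteq P$ says that the values of each block appear in increasing order. When it holds, the claim is a restatement of \textbf{Lemma \ref{order}}. It remains to see that it holds whenever all arcs are admissible. If $k+1$ stood before $k$ with both in one block, then between them some entry $j\geq k+1$ would immediately precede an entry $i\leq k$. In this arc, $k+1$ would be the upper endpoint or a left point, and $k$ would be the lower endpoint or a right point. No admissible arc has this property.

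Define a frame as follows, listing each of the sets below increasingly. For $<_1$, list the sets $B\cap U'$ from the last block to the first, and then the sets $B\setminus U'$ from the first block to the last. For $<_2$, list the sets $B\cap U'$ from first to last, and then the sets $B\setminus U'$ from last to first. Let $\theta$ and $\theta'$ be the admissible arcs of $(i,j)$ and $(i',j')$, with $i\neq i'$ and $j\neq j'$. We claim that they are compatible if and only if the two pairs do not clash.

Suppose first that the pairs span no common cut, say with $i<i'$. Then any points common to $[i,j]$ and $[i',j']$ lie in one block, which contains $j$ and $i'$. So $\theta$ never passes left of $\theta'$, and the arcs are compatible.

Suppose next that they span a common cut, again with $i<i'$. At $i'$, the arc $\theta$ passes left of $\theta'$ if $i<_1i'$, and $\theta'$ passes left of $\theta$ otherwise. A larger point $k$ in the block of $i'$ lies on different sides of the two arcs only if $k\in U'$ and $i$ is in an earlier block. In that case $i'\in U'$, so $k$ gives the same comparison as $i'$. In the same way, at $\min(j,j')$ the arc $\theta$ passes left of $\theta'$ exactly when $j<_2j'$, and the smaller points of that block give no other comparison. Points in the blocks in between lie on the same side of both arcs. This proves the claim.

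By Reading's theorem, aligned elements now correspond to the clash-free multisets whose weight has entries $0$ and $1$ only and vanishes at the labels $0$ and $N+1$. In the standard frame, such multisets are the antichains of $P$. \textbf{Lemma \ref{sweep}} gives the bijection.
\end{proof}

\begin{lemma}\label{fold}
In type $B$, an element of $W$ is aligned if and only if it is aligned as an element of $\mathfrak S_N$.
\end{lemma}
\begin{proof}
Unfolding respects inversion sets, cover roots and sorting words. A violation in $\mathfrak S_N$ comes from a decomposition
\begin{equation}\label{split}
e_j-e_i=(e_k-e_i)+(e_j-e_k)\text{,}\qquad i<k<j\text{,}
\end{equation}
and so is also a violation in $W$.

Conversely, let $\alpha,\gamma,\beta$ be a violation for $u$ in $W$. Let $\Psi$ be the set of positive roots in the plane they span, in angular order. Every inversion set meets $\Psi$ in an initial or a final segment. Since $\gamma$ is a cover root and $\alpha\notin\Inv(u)$, the set $\Inv(u)\cap\Psi$ consists of $\gamma$ and all roots on the side of $\beta$. The sorting word runs through $\Inv(w^J)\cap\Psi$ in angular order, starting at the end on the side of $\alpha$. As $\Inv(w^J)$ also contains the root at the other end, it contains $\Psi$. Thus any two roots of $\Psi$ on opposite sides of $\gamma$ give a violation. Now $\Psi$ is of type $A_2$ or $C_2$. In both cases $\gamma$ is a sum of two such roots, of the form (\ref{split}). This is a violation in $\mathfrak S_N$.
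\end{proof}

\begin{proof}[Proof of Theorem \ref{Nar}]
We first compare (1) and (2). Let $<_1$ list the vertices of the polygon of $c$ in the positive direction starting at $N+1$, and let $<_2$ list them in the negative direction starting at $0$. This is a frame. Two elements of $L$ clash in it exactly when they span a common cut and cross. By \textbf{Lemma \ref{polygon}}, in type $A$ the complex of clash-free sets differs from $\Delta(W,J,c)$ only by cone points, namely the sides of the polygon that lie in $L$ and the diagonals that do not. Cone points change the generating function of multisets supported on faces by a power of $1-x$. For $\Delta(W,J,c)$ this generating function is $\sum_ih_ix^i/(1-x)^d$. By \textbf{Lemma \ref{sweep}}, the number of clash-free multisets of size $l$ does not depend on the frame, so it is $Z(l)$. \textbf{Lemma \ref{paths}} now shows that $\sum_ih_ix^i$ and $H_{W,J}(x,1)$ agree up to a power of $1-x$. Neither vanishes at $x=1$, so they are equal.

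In type $B$, turn a multiset of $l$ orbits into an invariant multiset of $2l$ chords by replacing each orbit $\{z,z^*\}$ with $z$ and $z^*$. A diameter is thereby doubled. Two distinct diameters in $L$ always clash. So in an invariant clash-free multiset of even size, every diameter has even multiplicity, and all such multisets arise from this construction. In both of our frames $*$ preserves clashing. By the uniqueness in \textbf{Lemma \ref{sweep}}, a clash-free multiset is therefore invariant if and only if its weight is. Hence there are $Z(l)$ invariant clash-free multisets of size $2l$, and we conclude as before.

In type $A$, the equality of (1) and (3) is \textbf{Lemma \ref{aligned}}. In type $B$, conjugation by $*$ permutes the aligned elements of $\mathfrak S_N$ and acts on their weights by $*$. By \textbf{Lemmas \ref{aligned}} and \textbf{\ref{fold}}, the aligned elements of $W$ thus correspond to the invariant antichains of $P$. An invariant antichain, or an invariant set of cover roots, contains at most one fixed pair. So if it has $l$ elements then it has $\lceil l/2\rceil$ orbits, and the statistics agree.

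Finally, the cover roots of $u$ are the images under $-u$ of some simple roots. They are linearly independent, so if there are $i$ of them, the product of their reflections has reflection length $i$ and moved space equal to their span $X$ \cite{Car72}. They form a simple system of $\Phi\cap X$ consisting of positive roots, and there is only one such system. Hence the product determines the cover roots. By \textbf{Lemma \ref{aligned}}, these determine $u$ when $u$ is aligned. So (3) equals (4).
\end{proof}

\section{The Bijections}
The differential equations come from deleting a simple reflection $s\notin J$. Write $W_{\langle s\rangle}=W_{S\setminus\{s\}}$, and let $c_{\langle s\rangle}$ be $c$ with $s$ removed. For nonnesting partitions we use Thiel's bijection.

\begin{theorem}[{\cite[Section 4]{Thi14}}]\label{Theta}
Let $W$ be crystallographic and $s\in S$. Intersecting each filter with the root system of $W_{\langle s\rangle}$ is a bijection $\Theta$ from the geometric chains with $s\in I_m$ to the geometric chains of $W_{\langle s\rangle}$. It satisfies $fl(\Theta(I))=fl(I)\setminus\{s\}$.
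\end{theorem}

For subword complexes we need a counterpart.

\begin{lemma}\label{link}
Let every component of $W$ be of type $A$ or $B$, and let $s\in S\setminus J$. The link in $\Delta(W,J,c)$ of the negative position with letter $s$ is isomorphic to $\Delta(W_{\langle s\rangle},J,c_{\langle s\rangle})$, by a map that matches up the negative positions.
\end{lemma}
\begin{proof}
The complex of a product is the join of the complexes of the factors, so we may take $W$ irreducible. In type $A$, let $s=s_k$. The diagonal $\delta_k$ joins a vertex $p\in V_k$ to a vertex $q\notin V_k$, and divides the polygon in two. One part has vertex set $V_k\cup\{q\}$; in it we relabel $q$ as $k+1$. The other consists of $p$ and the complement of $V_k$; in it we relabel $p$ as $k$. Up to a shift of labels, these are the polygons of the two factors of $c_{\langle s\rangle}$, and their distinguished diagonals are the $\delta_l$ with $l\neq k$.

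Every diagonal that crosses $\delta_k$ spans the cut $k$. So by \textbf{Lemma \ref{polygon}}, the vertices of the link are the diagonals of the two parts. Diagonals from different parts do not cross. If two diagonals of the first part cross, at most one of them ends at $q$, so any cut they both span is smaller than $k$. Spanning such a cut is unaffected by the relabelling. The second part is similar, and the link is the required join.

In type $B$, let $s$ correspond to $\{s_k,s_{N-k}\}$ with $k\leq n$. Cut along both $\delta_k$ and $\delta_{N-k}=\delta_k^*$. The half-turn exchanges the two outer polygons and, if $k<n$, preserves the middle one. An invariant face of the link is thus a face for one outer polygon together with an invariant face for the middle one. This gives the complex of type $A_{k-1}\times B_{n-k}$.
\end{proof}

\section{Proofs of the Main Results}
\begin{lemma}\label{DH}
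If $W$ is crystallographic, then
$$\frac{\partial}{\partial y}H^{(m)}_{W,J}(x,y)=x\sum_{s\in S\setminus J}H^{(m)}_{W_{\langle s\rangle},J}(x,y)\text{.}$$
\end{lemma}
\begin{proof}
The left side counts chains $I$ with a marked element $s$ of $fl(I)\cap S=I_m\cap S$. Since $I_1$ avoids $\Phi_J^+$, we have $s\notin J$. For such $s$, all of $\Phi_J^+$ lies in the root system of $W_{\langle s\rangle}$. So a chain avoids $\Phi_J^+$ if and only if its image under $\Theta$ does, and \textbf{Theorem \ref{Theta}} gives the formula.
\end{proof}

\begin{lemma}\label{DF}
If every component of $W$ is of type $A$ or $B$, then
$$\frac{\partial}{\partial y}F_{W,J,c}(x,y)=\sum_{s\in S\setminus J}F_{W_{\langle s\rangle},J,c_{\langle s\rangle}}(x,y)\text{.}$$
\end{lemma}
\begin{proof}
The left side counts faces with a marked negative position. Remove that position and apply \textbf{Lemma \ref{link}}.
\end{proof}

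\begin{proof}[Proof of Theorem \ref{HF}]
Write $G_{W,J,c}$ for the right side. We use induction on $|S\setminus J|$. If $J=S$, the complex is a simplex without negative positions and both sides equal $1$. Otherwise, passing from $W$ to $W_{\langle s\rangle}$ lowers $d$ by one. So \textbf{Lemma \ref{DF}}, the induction hypothesis and \textbf{Lemma \ref{DH}} give
$$\frac{\partial}{\partial y}G_{W,J,c}=x\sum_{s\in S\setminus J}G_{W_{\langle s\rangle},J,c_{\langle s\rangle}}=x\sum_{s\in S\setminus J}H_{W_{\langle s\rangle},J}=\frac{\partial}{\partial y}H_{W,J}\text{.}$$
At $y=1$ we have $G_{W,J,c}=\sum_ih_ix^i$. This equals $H_{W,J}(x,1)$ by \textbf{Theorem \ref{Nar}}, as both are multiplicative over irreducible components. Hence $G_{W,J,c}=H_{W,J}$.
\end{proof}

For \textbf{Theorem \ref{HM}} we again need the value at $y=1$. Put
$$\mathcal H_t(y)=\sum_{N\geq t}H^{(m)}_{N,t}(x,y)z^N\text{,}$$
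and let $T$ be the power series in $z$ defined by $T=z(1+T)^m(1+xT)$. We use Bernardi's encoding of regions by trees \cite{Ber18}.

\begin{lemma}\label{trees}
We have $\mathcal H_t(1)=T^t/(1+T)^{t-1}$.
\end{lemma}
\begin{proof}
By \cite[Theorem 3.6]{Ath05}, geometric chains correspond to the regions into which the hyperplanes $\xi_j-\xi_i=a$, for $1\leq a\leq m$, divide the cone $\xi_1<\ldots<\xi_N$. Here $(i,j)\in I_a$ means $\xi_j-\xi_i>a$. A region is specified by the word that lists the numbers $\xi_i+a$, for $0\leq a\leq m$, in increasing order.

Form a tree with nodes $1,\ldots,N$ and root $1$, in which each node has slots $0,\ldots,m$. Slot $a$ of node $i$ holds node $j$ if $\xi_i+a$ is immediately followed by $\xi_j$, and is empty otherwise. The unlabelled tree determines the word, read from left to right. Indeed, if the slot of the current letter holds a node, the next letter is the first unused $\xi_j$. If not, the next letter is $\xi_i+a+1$, where $\xi_i+a$ is the earliest letter with $a<m$ for which this has not yet appeared. Both the regions and the $(m+1)$-ary trees with $N$ nodes are counted by $\frac1{mN+1}\binom{(m+1)N}{N}$, so we have a bijection.

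A root $(i,j)\in I_m$ lies in some $I_a+I_b$ with $a+b=m$ exactly when $\xi_i+m<\xi_l+b<\xi_j$ for some $l$ and some $0\leq b\leq m$. So $|fl(I)|$ is the number of nodes whose slot $m$ is occupied, and $T$ is the generating function of all nonempty trees. The condition $I_1\cap\Phi_J^+=\emptyset$ says that $\xi_t<\xi_1+1$, that is, that the word begins with $\xi_1,\ldots,\xi_t$. Equivalently, following slot $0$ from the root visits at least $t$ nodes. Each of the first $t-1$ of them contributes $z(1+T)^{m-1}(1+xT)=T/(1+T)$, and the subtree at the next one contributes $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HM}]
Removing $s_i$, where $t\leq i<N$, leaves $\mathfrak S_i\times\mathfrak S_{N-i}$. So \textbf{Lemma \ref{DH}} becomes
$$\frac{\partial}{\partial y}\mathcal H_t=x\,\mathcal H_t\,\mathcal H_1\text{.}$$
By induction on $N$, these equations and the values at $y=1$ determine all the $\mathcal H_t$. Put $\eta=(y-1)x$ and $v=T/(1-\eta T)$. Then $\partial v/\partial y=xv^2$, and $v=T$ at $y=1$. With \textbf{Lemma \ref{trees}} we obtain
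$$\mathcal H_t=\left(\frac{T}{1+T}\right)^{t-1}v=\frac{v^t}{(1+(1+\eta)v)^{t-1}}\text{.}$$
Substituting $T=v/(1+\eta v)$ into the equation for $T$ gives
$$v=z\,\frac{(1+(1+\eta)v)^m(1+xyv)}{(1+\eta v)^m}\text{.}$$
Lagrange inversion now yields
\begin{equation}\label{Hform}
H^{(m)}_{N,t}(x,y)=\frac1N[v^{N-t}]\frac{(t+(1+\eta)v)(1+(1+\eta)v)^{mN-t}(1+xyv)^N}{(1+\eta v)^{mN}}\text{.}
\end{equation}

On the other side we use \cite[Theorem 1.1]{KM22}. It states that the number of multichains $\pi_1\leq\ldots\leq\pi_l$ in $NC^{(m)}_{N,t}$ with $\rk\pi_i=a_1+\ldots+a_i$ is
$$\frac{t(mN-t+1)-b(t-1)}{N(mN-t+1)}\binom{N}{a_1}\binom{mN}{a_2}\cdots\binom{mN}{a_l}\binom{mN-t+1}{b}\text{,}$$
where $b=N-t-\rk\pi_l$. The first and last factors multiply to $\frac1N[v^b](t+v)(1+v)^{mN-t}$. Hence
$$\sum_{\pi_1\leq\ldots\leq\pi_l}x^{\rk\pi_1}y^{\rk\pi_l}=\frac1N[v^{N-t}](t+v)(1+v)^{mN-t}(1+xyv)^N(1+yv)^{(l-1)mN}\text{.}$$
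Both sides are polynomials in $l-1$, and the zeta polynomial of an interval takes the value $\mu$ at $-1$. So
$$M^{(m)}_{N,t}(x,y)=\frac1N[v^{N-t}]\frac{(t+v)(1+v)^{mN-t}(1+xyv)^N}{(1+yv)^{mN}}\text{.}$$
Replace $(x,y)$ by $(y/(y-1),\eta/(1+\eta))$. Multiplying by $(1+\eta)^{N-t}$ amounts to replacing $v$ by $(1+\eta)v$, and the result is (\ref{Hform}).
\end{proof}

\section{Corollaries of the Main Results}
We can now deduce the conjecture of M\"uhle and Williams. For the single group $H_3$ we rely on their computation.

\begin{corollary}[{\cite[Conjecture 41]{MW19}}]\label{MW}
Let $W$ be of type $A_n$, $B_n$, $H_3$ or $I_2(m)$. For all $J$ and $c$, the aligned elements, the parabolic noncrossing partitions, the parabolic nonnesting partitions and the facets of $\Delta(W,J,c)$ are equinumerous. In particular, their number does not depend on $c$.
\end{corollary}
\begin{proof}
In types $A$ and $B$, sum \textbf{Theorem \ref{Nar}} over $i$. For $H_3$ the equalities are tabulated in \cite[Section 6]{MW19}. For $I_2(m)$, the case $J=\emptyset$ is classical and the case $J=S$ is trivial, so let $|J|=1$. The elements below $w^J$ form a chain of size $m$. All are aligned, and they have distinct sets of at most one cover root. The poset $\Phi^+\setminus\Phi_J^+$ is a chain of size $m-1$, so it has $m$ antichains. Finally, an alternating word of length $m-1$ occurs exactly $m$ times as a subword of an alternating word of length $m+2$.
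\end{proof}

The isomorphism type of $\Delta(W,J,c)$ is not claimed to be independent of $c$, but its refined face numbers are.

\begin{corollary}
In types $A$ and $B$,
$$F_{W,J,c}(x,y)=(1+x)^dH_{W,J}\left(\frac{x}{1+x},\frac{y}{x}\right)\text{,}$$
which does not depend on $c$. Moreover, for every $j$, the facets with $j$ negative positions are equinumerous with the parabolic nonnesting partitions containing $j$ simple roots.
\end{corollary}
\begin{proof}
For the first statement, invert the substitution in \textbf{Theorem \ref{HF}}. For the second, expand its right side as $\sum_Ex^{|E|}y^{|E^-|}(1-x)^{d-|E|}$ and set $x=1$.
\end{proof}

Lastly, we obtain a refinement of the enumeration conjectured in \cite[Conjecture 5.2]{KM22}.

\begin{corollary}
For $\mathfrak S_N$ and $J=\{s_1,\ldots,s_{t-1}\}$, the geometric chains with $I_1\cap\Phi_J^+=\emptyset$ and $|fl(I)|=i$ are equinumerous with the elements of rank $i$ in $NC^{(m)}_{N,t}$. The total number of geometric chains with $I_1\cap\Phi_J^+=\emptyset$ is
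$$\frac{mt+1}{mN+1}\binom{(m+1)N-t}{N-t}\text{.}$$
\end{corollary}
\begin{proof}
In \textbf{Theorem \ref{HM}}, the term of a pair $\pi\leq\sigma$ is a polynomial divisible by $(y-1)^{\rk\sigma-\rk\pi}$. At $y=1$ only the pairs with $\pi=\sigma$ remain, and each contributes $x^{\rk\pi}$. The total is the cardinality of $NC^{(m)}_{N,t}$, which is computed in \cite[Theorem 3.1]{KM22}.
\end{proof}

\end{document}
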